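\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\TS}{\mathcal{TS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hq}{/\!\!/}
\newcommand{\MTSO}{\mathrm{MTSO}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
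\DeclareMathOperator*{\colim}{colim}

\title{Harer stability beyond simply connected backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Madsen showed that moduli spaces of surfaces with a map to a simply connected space $X$ have homological stability in the genus. We study what happens when $X$ has a fundamental group. Our main result is that stability is false in general. We construct a hyperbolic group such that, for any $X$ with this fundamental group, for instance a closed $4$-manifold, adding trivial handles to a null-homologous $\pi_1$-surjective surface produces components of the moduli space whose first Betti numbers grow at least linearly. The obstruction is isoperimetric. On the other hand, we prove that the stable homology is that of $\Omega^\infty_0(\MTSO(2)\wedge X_+)$ for every $X$, and that stability does hold when the fundamental group is virtually polycyclic.
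\end{abstract}
\maketitle

\section{Introduction}

The \emph{moduli space of surfaces of genus $g$ in a background space} $X$ is the homotopy quotient
\[\cS_g(X):=\Map_\partial(F_g,X)\hq\Diff_\partial(F_g).\]
Here $X$ is a connected pointed CW complex, $F_g$ is an oriented surface of genus $g$ with one boundary circle, and maps send the boundary to the basepoint. Boundary connected sum makes $\cS(X)=\coprod_g\cS_g(X)$ a homotopy commutative monoid. We write $s$ for the \emph{trivial handle}, the constant map on $F_1$. Multiplication by $s$ is the \emph{stabilisation map} $\cS_g(X)\to\cS_{g+1}(X)$.

When $X$ is a point, stabilisation is a homology isomorphism in a range by Harer's theorem \cite{Harer}, and the stable homology was found by Madsen and Weiss \cite{MW}. Cohen and Madsen \cite{CM} extended both results to simply connected $X$; see also \cite{RW}. For such $X$, a map from a surface can be described as a configuration of points with summable labels in $\Omega^2X$ \cite{Salvatore}. Basualdo Bonatto \cite{Bonatto} proved stability for configurations with arbitrary summable labels, by decoupling the points from the surface, and Kranhold \cite{Kranhold} described the resulting infinite loop spaces. Decoupling relies on the data being concentrated at points. A fundamental group puts data along curves, and we ask which of these results survive.

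Stabilisation does not change the image of the fundamental group of a surface, so it is natural to follow one component at a time. Fix a map $f\colon F_{g_0}\to X$. After replacing $X$ by a covering space we may assume that $f$ is surjective on $\pi_1$. For $g\geq g_0$ let
\[\cS_g(X;f)\subset\cS_g(X)\]
be the component of $fs^{g-g_0}$. If $X=K(G,1)$, this is the classifying space of the stabiliser of an epimorphism $\pi_1F_g\to G$ in the mapping class group. Putman \cite{Putman} proved homological stability for these stabilisers when $G$ is finite or finitely generated abelian. His method goes further.

\begin{MainThm}\label{main:stability}
If $\pi_1X$ is virtually polycyclic, there is an $N$, depending only on $\pi_1X$, such that stabilisation $H_k(\cS_g(X))\to H_k(\cS_{g+1}(X))$ is an isomorphism for $g\geq(N+1)k+2N$.
\end{MainThm}

The stable homology can be identified with no condition on the fundamental group.

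\begin{MainThm}\label{main:stable}
For every $X$ and every $\pi_1$-surjective $f$, scanning induces an isomorphism
\[\colim_g H_*(\cS_g(X;f))\cong H_*\big(\Omega^\infty_0(\MTSO(2)\wedge X_+)\big).\]
\end{MainThm}

Since $\MTSO(2)\wedge X_+\simeq\MTSO(2)\vee(\MTSO(2)\wedge X)$, the background always decouples from the surface in the limit. Galatius and Randal-Williams \cite{GRW10} obtained this answer after inverting all of $\pi_0\cS(X)$. What we add is that inverting the trivial handle suffices, in analogy with their results in higher dimensions \cite{GRW17}.

\subsection{Hyperbolic fundamental groups}

The two theorems above suggest that $H_k(\cS_g(X;f))$ should always reach its stable value at a finite genus, at least when $X$ is a finite complex. The main result of this paper shows that this is false, already for $k=1$.

\begin{MainThm}\label{main:failure}
There is a torsion-free hyperbolic group $G$ with the following property. Let $X$ be any connected CW complex with $\pi_1X\cong G$, and let $f\colon F_{g_0}\to X$ be $\pi_1$-surjective and zero in $H_2(X;\Z)$. Then for every $g'\geq g_0$ and all sufficiently large $g$, the cokernel of
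\[H_1(\cS_{g'}(X;f);\Q)\longrightarrow H_1(\cS_g(X;f);\Q)\]
has dimension at least $g/15$.
\end{MainThm}

\begin{MainCor}\label{main:corollary}
If moreover $X$ is a finite complex, then the stabilisation map on $H_1(\cS_g(X;f);\Q)$ fails to be injective for infinitely many $g$, and fails to be surjective for infinitely many $g$.
\end{MainCor}

The corollary applies to closed manifolds of every dimension at least four, and to a finite $K(G,1)$. In particular, Putman's theorem for finite groups does not extend to hyperbolic groups.

The proof has two parts. First we construct a negatively curved complex $Y$ containing null-homologous surfaces of arbitrarily large genus which cannot be made trivial without the help of many extra handles. The reason is that a surface of genus $g$ can be straightened to have area less than $4\pi g$, while a null-bordism has to pass through surfaces of larger area. Area bounds were used in this way for Heegaard splittings by Hass, Thompson and Thurston \cite{HTT}. We need an obstruction that is uniform over all covers of a fixed surface, and a fundamental group with few generators.

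Then we place one such surface in each summand of $Y\vee Y$, together with enough spare handles to make either one trivial, but not to work on both at once. Removing and restoring them in turn traces out a loop, which we detect by a Mayer--Vietoris class. The group in Theorem \ref{main:failure} is $\pi_1Y*\pi_1Y$. Our argument does not decide whether stability holds for free groups, or for the fundamental groups of closed hyperbolic manifolds.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects two tools, attaching tubes and semi-simplicial resolutions. In Section \ref{sec:positive} we prove Theorems \ref{main:stability} and \ref{main:stable}. In Section \ref{sec:failure} we prove Theorem \ref{main:failure}, using only Section \ref{sec:tubes}, and deduce Corollary \ref{main:corollary}.

\section{Preliminaries}\label{sec:prelim}

The first tool below is used throughout. The second is needed only in Section \ref{sec:positive}.

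\subsection{Tubes}\label{sec:tubes}

A \emph{closed surface in $X$} is a map to $X$ from a closed oriented surface $V$, which may be disconnected or empty. Its genus $g(V)$ is the sum of the genera of its components.

To \emph{attach a tube} to a surface in $X$, closed or not, choose two interior points and a path in $X$ between their images. Perform oriented surgery at the two points, and send the new cylinder to the path. We may drag a foot of the tube along a path in the surface, prolonging the path in $X$ accordingly. This does not change the result up to diffeomorphism and homotopy.

For $x\in\pi_1X$, let $t_x\in\pi_0\cS_1(X)$ be the constant disc with a tube attached along $x$. Thus $t_1=s$. Suppose that $x_1,\dots,x_r$ generate $\pi_1X$, and put
\[\gamma=t_{x_1}\cdots t_{x_r}.\]
For a closed surface $V$ in $X$ and $j\geq g(V)$, define
\[\cl{V}_j\in\pi_0\cS_{j+r}(X)\]
by joining each component of $V$ to $\gamma s^{j-g(V)}$ with one tube. Note that $\cl{V}_{j+1}=s\cl{V}_j$. The next lemma is the argument behind the stable classification of surface coverings \cite{Livingston,DT}.

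\begin{lemma}\label{lem:tubes}
\begin{enumerate}[(i)]
\item Attaching any tube to a $\pi_1$-surjective $f\in\cS(X)$ gives the component of $fs$.
\item The class $\cl{V}_j$ does not depend on the joining tubes. It is unchanged if we add a constant sphere to $V$ or attach a tube to $V$, as long as the genus stays at most $j$.
\item If $V$ and $V'$ have the same class in $H_2(X;\Z)$, then $\cl{V}_j=\cl{V'}_j$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By surjectivity, we can drag one foot of the tube next to the other along a path chosen so that the tube then follows a null-homotopic loop. This proves (i). In the same way, a tube joining a $\pi_1$-surjective connected surface to another connected surface can be changed into any other such tube. So $\cl{V}_j$ is well defined.

A constant sphere clearly has no effect. A tube with both feet on one component of $V$ replaces a factor $s$, by (i). A tube between two components can serve as the joining tube for one of them. This proves (ii).

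Homologous closed surfaces are bordant over $X$, and a handle decomposition of a bordism relates them by the moves in (ii) and their inverses. This proves (iii).
\end{proof}

Let $\hat f$ be the closed surface obtained by capping off $f$. If $f$ is $\pi_1$-surjective, then $f\gamma=fs^r$ by (i). Hence
\begin{equation}\label{eq:component}
fs^{\,j+r-g(\hat f)}=\cl{\hat f}_j\qquad\text{for }j\geq g(\hat f).
\end{equation}

\subsection{Semi-simplicial resolutions}\label{sec:resolutions}

Let $K$ be a simplicial complex in which the vertices of each simplex are ordered, compatibly with faces. Given a space $Z_v$ for each vertex, let $K(Z)$ be the realisation of the semi-simplicial space obtained by replacing each simplex $\sigma$ with $\prod_{v\in\sigma}Z_v$. The group $\widetilde H_{m-1}(K(Z))$ is the homology in degree $m$ of
\[C(K;Z)=\bigoplus_\sigma\bigotimes_{v\in\sigma}C_*(Z_v)[1].\]
The sum includes the empty simplex, and faces act by the augmentations of the $C_*(Z_v)$.

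\begin{lemma}\label{lem:labels}
Suppose that every $Z_v$ is non-empty, and that $K$ and the links of all its simplices are acyclic. Then $K(Z)$ is acyclic.
\end{lemma}

\begin{proof}
Basepoints split $C_*(Z_v)$ as $\Z\oplus\widetilde C_*(Z_v)$, and the augmentation vanishes on the second summand. So $C(K;Z)$ is the direct sum over $\sigma$ of the complexes $C(\Lk\sigma;*)\otimes\bigotimes_{v\in\sigma}\widetilde C_*(Z_v)[1]$, which are exact.
\end{proof}

The group $\Diff_\partial(F_g)$ is equivalent to the mapping class group $\Gamma_g$ \cite{ES}. In the definition of $\cS_g(X)$ we may therefore use $\Gamma_g$, replacing $F_g$ by the mapping cylinder of $B\pi_1(\partial F_g)\to B\pi_1F_g$. On this model $\Gamma_g$ acts strictly, and every element of $\pi_1F_g$ has a preferred loop.

Suppose that $\Gamma_g$ acts on $K$, and that each vertex $v$ carries, equivariantly, a list of elements of $\pi_1F_g$. Fix a list of loops in $X$ of the same length. Let $Z_v(f)$ be the space of based homotopies from the images under $f$ of the loops of $v$ to the fixed loops. Let $R_p$ be the homotopy quotient by $\Gamma_g$ of the space of triples $(f,\sigma,z)$, where $\sigma$ is a $p$-simplex and $z\in\prod_{v\in\sigma}Z_v(f)$. Forgetting $z$ is a fibration in each degree, so the homotopy fibre of
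\[|R_\bullet|\longrightarrow\cS_g(X)\]
over $f$ is $K(Z(f))$.

\section{Stability and Stable Homology}\label{sec:positive}

In this section we prove Theorem \ref{main:stability}, as a case of Theorem \ref{thm:stability}, and then Theorem \ref{main:stable}. We abbreviate $\cS_g(X)$ to $\cS_g$.

\subsection{Homological stability}

\begin{definition}
The \emph{handle number} of a group $G$ is the least $N\geq1$, possibly infinite, such that every homomorphism $\pi_1F_N\to G$ is trivial on the fundamental group of some embedded $F_1$.
\end{definition}

\begin{theorem}\label{thm:stability}
If $\pi_1X$ has finite handle number $N$, then $H_k(\cS_g)\to H_k(\cS_{g+1})$ is an isomorphism for $g\geq(N+1)k+2N$.
\end{theorem}

Theorem \ref{main:stability} follows from this and the next lemma.

\begin{lemma}
Cyclic groups and finite groups have finite handle number, and this property is closed under extensions.
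\end{lemma}

\begin{proof}
A homomorphism from $H_1(F_2)$ to a cyclic group lifts to $\Z$. It therefore vanishes on a unimodular summand of rank two, which is carried by an embedded $F_1$.

Let $G$ be finite of order $n$. Choose in $F_n$ a disc with $n$ holes whose complement is connected, with standard loops $a_1,\dots,a_n$. Two of the $n+1$ products $a_1\cdots a_i$ have the same image, so some non-separating simple closed curve $a_{i+1}\cdots a_j$ lies in the kernel. Thus $F_n$ contains a handle of the form $t_x$. Hence $F_{n(n+1)}$ contains $n+1$ such handles, two of them with the same $x$. Dragging a foot of one tube through the other shows that $t_xt_x=t_xs$.

Finally, let $G'$ be normal in $G$, and let $N'$ and $N''$ be the handle numbers of $G'$ and $G/G'$. Splitting off handles which are trivial in $G/G'$ one at a time, we find in $F_{N'+N''-1}$ a subsurface $F_{N'}$ whose fundamental group maps to $G'$.
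\end{proof}

The proof of Theorem \ref{thm:stability} follows Putman's strategy and uses his connectivity theorem. Let $I$ be a non-empty finite union of disjoint open intervals in $\partial F_g$. The complex $\TS_h(F_g,I)$ has as vertices the isotopy classes of embeddings of $F_h$ together with an arc, the \emph{tether}, joining its boundary to $I$. A set of vertices spans a simplex if it can be realised disjointly. By \cite[Theorem D]{Putman}, for $g\geq h\geq1$ this complex is $\frac{g-2h-1}{h+1}$-connected.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Apply Section \ref{sec:resolutions} to $K=\TS_1(F_g,I)$, with $I$ a single interval and vertices ordered along $I$. Each vertex carries the two generators of $\pi_1F_1$, and the fixed loops are constant.

The group $\Gamma_g$ is transitive on simplices with $p$ vertices, with stabiliser $\Gamma_{g-p}$. A map together with null-homotopies on the corresponding $2p$ loops amounts to a map from $F_{g-p}$. So $R_{p-1}\simeq\cS_{g-p}$. Two face maps differ by a diffeomorphism which permutes the handles and is supported where the map is constant. Hence all face maps are homotopic to stabilisation.

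We claim that $C(K;Z(f))$ is exact in degree $m$ if $g\geq(N+1)m+N$. Enlarge $K$ to $K'$ by adding, as new vertices with $Z_v=*$, the tethered subsurfaces of genus $N$. Simplices of $K'$ are still disjoint collections. In each new vertex choose a tethered handle on which $f$ is null-homotopic, and a null-homotopy. These choices define a retraction $C(K';Z)\to C(K;Z)$.

Filter $C(K';Z)$ by the number $p$ of old vertices. Each graded piece is a sum of tensor products of a free complex concentrated in degrees $\geq p$ with a complex $C(\TS_N(F_{g-p},I');*)$, where $I'$ consists of $p+1$ intervals. The latter is exact in degree $q$ if $g-p\geq(N+1)q+N$. This holds whenever $p+q\leq m$, which proves the claim.

We obtain a spectral sequence with $E^1_{p,q}=H_q(\cS_{g-p})$ for $p\geq0$, converging to zero in total degrees $m$ with $g\geq(N+1)m+N$. The differential $d^1$ is stabilisation for $p$ odd and zero for $p$ even.

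We show by induction on $k$ that $H_k(\cS_{g-1})\to H_k(\cS_g)$ is an isomorphism for $g\geq(N+1)(k+1)+N$. Its cokernel and kernel are $E^2_{0,k}$ and $E^2_{1,k}$, and both must vanish at $E^\infty$. The differentials into them come from $E^i_{p,k-i+1}$ with $i\geq2$ and $p\in\{i,i+1\}$. The group $E^2_{p,k-i+1}$ is the kernel or cokernel of stabilisation into genus
\[g-2\lfloor p/2\rfloor\geq g-(N+1)(i-1),\]
so it is zero by induction.
\end{proof}

\subsection{The stable homology}

Galatius and Randal-Williams \cite{GRW10} prove that, for every connected $X$, scanning exhibits $\Omega^\infty(\MTSO(2)\wedge X_+)$ as the group completion of $\cS=\cS(X)$. By the group completion theorem \cite{McDuffSegal},
\begin{equation}\label{eq:completion}
H_*(\cS)[\pi_0^{-1}]\cong H_*\big(\Omega^\infty(\MTSO(2)\wedge X_+)\big).
\end{equation}
Let $\cS'\subset\cS$ be the union of the $\pi_1$-surjective components. We need a version of Lemma \ref{lem:tubes}(i) for families.

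\begin{lemma}\label{lem:unipotent}
For every $x\in\pi_1X$, the operator $(t_x-s)^{k+1}$ is zero on $H_k(\cS')[s^{-1}]$.
\end{lemma}

\begin{proof}
We may assume $x\neq1$. Fix an interval $J=(-1,1)$ in $\partial F_g$, disjoint from the place where new handles are attached. Let $K_g$ be the complex whose vertices are isotopy classes, relative to the endpoints, of embedded arcs from $-t$ to $t$ for some $t\in(0,1)$. Simplices are disjoint collections, ordered by $t$. An arc determines an element of $\pi_1F_g$, and we fix a loop representing $x$. Section \ref{sec:resolutions} gives semi-simplicial spaces $R_\bullet(g)$.

Both $s$ and $t_x$ define semi-simplicial maps $R_\bullet(g)\to R_\bullet(g+1)$, and these are homotopic in each degree. Indeed, drag one foot of the new tube along the boundary to the arc with the largest $t$, along the outer side of this arc, and back along the boundary. The foot crosses none of the arcs, and the homotopy attached to the arc identifies the resulting tube with $t_x$.

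Hence $t_x-s$ lowers the skeletal filtration of $H_k(|R_\bullet(g)|)$, and its $(k+1)$st power is zero. It remains to show that every class in $H_k(\cS')$ lifts to some $|R_\bullet(g)|$ after stabilising.

For a $\pi_1$-surjective $f$ of genus $g$, let $K_\infty$ be the union over $h$ of the full subcomplexes of $K_{g+h}$ spanned by the arcs which $fs^h$ sends to $x$. By Lemma \ref{lem:labels}, it suffices to show that $K_\infty$ and its links are contractible. A finite subcomplex of the link of a non-empty simplex is coned off by a close parallel copy of one of the arcs of that simplex.

For $K_\infty$ itself we adapt Hatcher's flow \cite{Hatcher}. Let $L$ be a finite subcomplex, with its arcs realised so that each simplex is a disjoint collection. By surjectivity there is an immersed arc $a$, sent to $x$, whose endpoints lie outside those of $L$. Put it in general position. For each self-crossing of $a$, and each crossing of $a$ with an arc of $L$, attach a constant tube whose feet lie on the two sides of a short initial segment of $a$. This stabilises $f$ and does not affect $L$.

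Consider the first crossing along $a$. The other strand through it can be rerouted to run back alongside $a$, through the nearest unused tube, and forward along the other side of $a$. This removes the crossing, creates no new ones, and does not change the image of any arc in $\pi_1X$.

If the other strand belongs to $a$, we simply reroute it. If it belongs to an arc $c$ of $L$, we apply the detour to a parallel copy of $c$, taken on the side from which $a$ arrives. The new arc is disjoint from $c$ and from every arc of $L$ disjoint from $c$. So replacing $c$ by it changes the map $L\to K_\infty$ by a homotopy. Later detours run closer to $a$ than earlier ones. When all crossings have been removed, $a$ is embedded and the image of $L$ lies in its star.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:stable}]
The group $\pi_1X$ is finitely generated, so $\gamma$ is defined. By Lemma \ref{lem:unipotent} each $t_x$, and hence $\gamma$, acts invertibly on $H_*(\cS')[s^{-1}]$.

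If $y\in\pi_0\cS_g$ and $\bar y$ is $y$ with the opposite orientation, then $\gamma y\bar ys^m=\gamma s^{m+2g}$ for large $m$, by Lemma \ref{lem:tubes}(iii). So all of $\pi_0\cS$ acts invertibly. Since $\gamma\cS\subset\cS'$, we get
\[H_*(\cS')[s^{-1}]=H_*(\cS')[\pi_0^{-1}]\cong H_*(\cS)[\pi_0^{-1}].\]
Now apply \eqref{eq:completion} and restrict to the component of $f$.
\end{proof}

\section{Failure of Homological Stability}\label{sec:failure}

In this section we prove the main theorem. Sections \ref{sec:complex} and \ref{sec:area} establish the following result about components, and Section \ref{sec:classes} turns it into classes of degree one.

\begin{proposition}\label{prop:Y}
There are a finite aspherical complex $Y$ and a null-homologous closed surface $S\subset Y$ of genus $3$ such that:
\begin{enumerate}[(i)]
\item $H=\pi_1Y$ is torsion-free hyperbolic and is generated by ten elements, and $H_3(Y;\Z)=0$;
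\item for every connected finite cover $V\to S$ and $j=g(V)+23$, we have $\cl{V}_j\neq\cl{\emptyset}_j$ in $\pi_0\cS_{j+10}(Y)$.
\end{enumerate}
\end{proposition}

\subsection{A negatively curved background}\label{sec:complex}

Fix a compact orientable hyperbolic $3$-manifold $W_0$ whose boundary $S$ is connected, totally geodesic and of genus $3$ \cite{FMP}. The area of $S$ is $8\pi$. The construction below depends on a number $L>1$, which will be chosen large.

The subgroup $\pi_1S$ is separable in the fundamental group of the double of $W_0$ \cite{Long}. By Scott's criterion \cite{Scott}, the double has a finite cover in which $S$ lifts with an embedded collar $S\times[-L,L]$. Cut this cover along $S$. If $S$ separates, keep one side. Otherwise glue a copy of $W_0$ to one of the two new boundary components. In both cases we obtain a compact orientable hyperbolic manifold $W$ with geodesic boundary $S$ and an embedded collar
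\[S\times[0,L],\qquad\text{with metric }\ dt^2+\cosh^2(t)\,g_S.\]

We have no control over the number of generators of $\pi_1W$. We reduce it by attaching polygons, using the device of Wise \cite{Wise} of never repeating a two-letter subword. Choose $o\in S$ and geodesic loops $x_1,\dots,x_m$ at $o$ which generate $\pi_1W$.

For all sufficiently small $\lambda>0$ and each $i$, there is a convex hyperbolic polygon $P_i$ with one side as long as $x_i$, all other sides of length $\lambda$, and all angles at least $\pi/2$. To find it, take a circle with a chord as long as $x_i$ which is not a diameter, and inscribe many equal chords in the major arc. Varying the radius and the number of chords realises every small $\lambda$. We also take $\lambda$ so small that the regular pentagon with side $\lambda$ has angles at least $\pi/2$.

To form $Y$, attach to $W$ at $o$ loops $y_1,\dots,y_M$ of length $\lambda$, with $M$ large, and then the following cells.
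\begin{itemize}
\item For $10<j\leq M$, a regular pentagon with boundary $y_j\,y_{j-1}\,y_{j-3}\,y_{j-6}\,y_{j-10}$.
\item For each $i$, the polygon $P_i$ with boundary $x_i\,y_{p_i}\,y_{p_i+5}\,y_{p_i+10}\cdots y_{q_i}$. The intervals $[p_i,q_i]$ are chosen at distance more than $10$ from each other.
\end{itemize}
Then $\pi_1Y$ is generated by $y_1,\dots,y_{10}$. No $3$-cells have been added, so $H_3(Y)=H_3(W)=0$ and $H_2(W)\to H_2(Y)$ is injective. The next lemma completes the proof of Proposition \ref{prop:Y}(i).

\begin{lemma}\label{lem:cat}
The complex $Y$ is locally $\mathrm{CAT}(-1)$, and $W\to Y$ is a local isometry.
\end{lemma}

\begin{proof}
After subdivision, $Y$ is a finite piecewise hyperbolic complex. The link of a point is a graph, or a round sphere or hemisphere with a graph attached at finitely many points. By the link condition \cite[Chapter II.5]{BH}, it suffices to check that no link contains a closed geodesic shorter than $2\pi$.

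A side of a polygon passing through a point contributes to its link an arc of length $\pi$. If the point is in $W$, the ends of this arc are antipodal. A closed geodesic using such an arc has length at least $2\pi$. It remains to consider the corners, which all lie at $o$ and contribute edges of length at least $\pi/2$.

A corner $y_py_q$ joins the terminal end of $y_p$ to the initial end of $y_q$. The difference $q-p$ takes the five distinct values $-1,-2,-3,-4,10$ in a pentagon, and the value $5$ in the $P_i$. So no pair $(p,q)$ occurs twice. These corners therefore form a simple bipartite graph, whose cycles have at least four edges.

This graph is joined to the hemisphere by one edge from the initial end of each $y_{p_i}$ and one from the terminal end of each $y_{q_i}$. These vertices are distinct and pairwise non-adjacent. So a geodesic which leaves the hemisphere through a corner passes through at least four edges before it returns.

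In particular, every path added to a link of $W$ has length at least $\pi$, which gives the second statement.
\end{proof}

\subsection{An isoperimetric inequality}\label{sec:area}

We regard Lipschitz chains in the polyhedron $Y$ as integral currents \cite{Federer}, and write $\Area$ for mass.

\begin{lemma}\label{lem:iso}
If $L$ is large enough, there is a homomorphism $\nu$ from the group of null-homologous integral $2$-cycles in $Y$ to $\R$ such that $\nu(S)=1$ and
\begin{equation}\label{eq:iso}
8\pi\,|\nu(z)|+560\pi\,\dist(\nu(z),\Z)\leq\Area(z).
\end{equation}
\end{lemma}

\begin{proof}
By the constancy theorem, $z$ has constant multiplicity on each attached $2$-cell. These multiplicities are the coordinates of its class in $H_2(Y,W)$, so they vanish. Thus $z$ is a cycle in $W$, and it is null-homologous there.

Extend $W$ by the funnel $S\times(-\infty,0]$. Then $z$ is the boundary of a unique integer-valued function $u$ of bounded variation which vanishes on the funnel, and $\Area(z)$ is the total variation of $u$.

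Let $\Omega=S\times(L-1,L)$. From now on take integrals and the variation $|Du|$ with respect to the \emph{product} metric $dt^2+g_S$, and put
\[\nu(z)=\frac1{8\pi}\int_\Omega u.\]
This is additive, and $\nu(S)=1$ if $S$ is oriented as the boundary of $W$. At height $t$, hyperbolic area is at least $\cosh t$ times product area. Hence
\[\Area(z)\geq|Du|\big(S\times(-\infty,L)\big)+\big(\cosh(L-1)-1\big)\,|Du|(\Omega).\]
Since $u$ vanishes for $t<0$, the first term is at least $\int_S|u(\cdot,t)|$ for almost every $t<L$. Averaging over $(L-1,L)$ shows that it is at least $8\pi|\nu(z)|$.

For the second term, let $k\in\Z$ be a median of $u$ on $\Omega$. The Poincar\'e inequality for $S\times(0,1)$ gives a constant $C$, independent of $L$, with
\[8\pi\dist(\nu(z),\Z)\leq\int_\Omega|u-k|\leq C\,|Du|(\Omega).\]
It suffices to choose $L$ with $\cosh(L-1)-1\geq70C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Y}(ii)]
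The universal cover $\widetilde Y$ is $\mathrm{CAT}(-1)$. By Reshetnyak's theorem \cite{Reshetnyak}, each geodesic triangle in it bounds a $1$-Lipschitz image of its comparison triangle, which has area less than $\pi$. Choose such a filling for every triple of points over $o$, equivariantly and alternating in the three points. This is possible because $H$ is torsion-free. We take the zero chain if two of the points agree, and the planar triangle if all three lie in one lift of $S$.

Let $\Sigma$ be a closed pointed surface of genus $g$, and let $\phi\colon\pi_1\Sigma\to H$ be null-homologous. A triangulation $\tau$ of $\Sigma$ whose only vertex is the basepoint has $4g-2$ triangles. Replacing them by the chosen fillings gives a null-homologous cycle $z(\phi,\tau)$ in $Y$ of area less than $4\pi g$.

Any two such triangulations are related by flips \cite{Hatcher}. A flip changes $z(\phi,\tau)$ by a null-homologous cycle of area less than $4\pi$. By \eqref{eq:iso} it changes $\nu$ by less than $1/2$, and hence, by \eqref{eq:iso} again, by less than $1/4$.

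Now let $V\to S$ have degree $n$, so that $g(V)=2n+1$. After capping off the boundary, $\cl{V}_j$ and $\cl{\emptyset}_j$ define homomorphisms $\phi$ and $\phi_0$ from the surface group of genus $g=j+10=2n+34$. The corresponding cycles have area less than $8\pi n+136\pi$. If one of them had $\nu\in[n-\frac12,n-\frac14]$, the left side of \eqref{eq:iso} would be at least
\[8\pi n-4\pi+140\pi=8\pi n+136\pi.\]
So $\nu$ never takes a value in this interval, and a flip cannot jump over it.

A handle $t_x$ can be triangulated, and inserted in a given triangulation, using only triangles with an edge sent to $1\in H$. Such triangles contribute zero. Starting from a triangulation of $V$ with its vertex over $o$, we thus obtain $\tau$ with $z(\phi,\tau)=nS$. Likewise there is $\tau_0$ with $z(\phi_0,\tau_0)=0$. The values of $\nu$ on these cycles are $n$ and $0$, which lie on opposite sides of the interval. So $\phi$ and $\phi_0$ do not differ by a diffeomorphism.
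\end{proof}

\subsection{Unstable classes}\label{sec:classes}

Fix a non-separating curve in $S$, and let $V_n\to S$ be the $n$-fold cyclic cover dual to it. As $V_n$ is null-homologous in $Y$, Lemma \ref{lem:tubes}(iii) shows that there is a largest integer $J(n)$ with $\cl{V_n}_{J(n)}\neq\cl{\emptyset}_{J(n)}$. By Proposition \ref{prop:Y},
\begin{equation}\label{eq:J}
J(n)\geq g(V_n)+23.
\end{equation}

\begin{lemma}\label{lem:gaps}
Among any three consecutive sufficiently large integers, one is of the form $J(n)$.
\end{lemma}

\begin{proof}
The cover $V_{n+1}$ is obtained from $V_n\sqcup S$ by cutting along a lift of the curve in each component and regluing crosswise. The trace of this operation is a bordism over $S$ with one $1$-handle and one $2$-handle. So a single surface of genus $g(V_n)+3$ arises from each of $V_{n+1}$ and $V_n\sqcup S$ by attaching a tube.

If $j>\max(J(n)+3,J(1))$, Lemma \ref{lem:tubes}(ii) now gives
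\[\cl{V_{n+1}}_j=\cl{V_n\sqcup S}_j=\cl{S}_j=\cl{\emptyset}_j.\]
The middle equality follows by joining $S$ to both sides of $\cl{V_n}_{j-3}=\cl{\emptyset}_{j-3}$. Since $J(n)\to\infty$, we get $J(n+1)\leq J(n)+3$ for large $n$, and the lemma follows.
\end{proof}

Let $B$ be the union of two copies $Y_1,Y_2$ of $Y$ and an interval joining their basepoints. We base $B$ at the midpoint of the interval. It is a $K(G,1)$ for the torsion-free hyperbolic group
\[G=H*H.\]
Write $\gamma_1,\gamma_2\in\pi_0\cS_{10}(B)$ for the two copies of $\gamma$.

\begin{definition}
Let $\{i,i'\}=\{1,2\}$. An \emph{$i$-support} of $f\in\Map_\partial(F_g,B)$ is a compact subsurface $P$ of the interior of $F_g$ such that $f^{-1}(Y_i)$ lies in the interior of $P$, and $f(P)$ is disjoint from $Y_{i'}$.
\end{definition}

The boundary of $P$ maps to the open interval. Capping it off there gives a closed surface $\hat P$ in $B\setminus Y_{i'}\simeq Y$. Having $P$ as an $i$-support is an open condition on $f$. So the maps which have an $i$-support with $g(\hat P)\leq j$ form an open $\Diff_\partial(F_g)$-invariant set. Let $U_i(j)\subset\cS_g(B)$ be the corresponding open subset.

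\begin{lemma}\label{lem:supports}
The rule $f\mapsto\cl{\hat P}_j$ defines a locally constant function
\[\lambda_i\colon U_i(j)\to\pi_0\cS_{j+10}(Y).\]
If $g\leq j_1+j_2+1$, then $U_1(j_1)$ and $U_2(j_2)$ cover $\cS_g(B)$.
\end{lemma}

\begin{proof}
Any sufficiently small compact subsurface neighbourhood of $f^{-1}(Y_i)$ is an $i$-support. To see that $\lambda_i$ is well defined, it therefore suffices to compare supports $P'\subset\operatorname{int}P$.

Build $P$ from $P'$ by attaching handles, all of which map to the open interval. On capped surfaces, a $0$-handle adds a constant sphere, and a $1$-handle joining two different boundary circles attaches a tube. The other handles have no effect. The genus never exceeds $g(\hat P)$, so Lemma \ref{lem:tubes}(ii) applies. The function is locally constant because one support serves for all nearby maps.

Every $f$ has a $1$-support and a $2$-support which are disjoint. Their genera add up to at most $g$, which gives the last statement.
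\end{proof}

\begin{proposition}\label{prop:class}
Let $j_1=J(n_1)$ and $j_2=J(n_2)$, and suppose that
\[j_1+j_2-2\leq g\leq j_1+j_2+1.\]
Then there are a class $\omega\in H^1(\cS_g(B);\Z)$ and a loop $\ell$ in the component of $\gamma_1\gamma_2s^{g-20}$ such that $\omega(\ell)=\pm1$. Moreover, $\omega$ vanishes on $U_2(j_2)$, and $\ell$ lies in $U_2(j_2+11)$.
\end{proposition}

\begin{proof}
Put $U_i=U_i(j_i)$. These two sets cover $\cS_g(B)$ by Lemma \ref{lem:supports}. Let $\chi\in H^0(U_1\cap U_2;\Z)$ be the indicator function of the set where
\[\lambda_1=\cl{V_{n_1}}_{j_1}\quad\text{and}\quad\lambda_2=\cl{V_{n_2}}_{j_2}.\]
Let $\omega$ be its Mayer--Vietoris coboundary. Then $\omega$ vanishes on $U_2$.

Let $v_i^0$ be a surface representing $\gamma_i$. Let $v_i^1$ be obtained by joining to it a copy of $V_{n_i}$ in $Y_i$. We take both to map into the half of $B$ containing $Y_i$. By \eqref{eq:J}, their genus is at most $j_i-13$. For $a,b\in\{0,1\}$ put
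\[c_{ab}=v_1^a\,s^{m}\,v_2^b\in\cS_g(B),\]
with $m=m(a,b)$ chosen to make the genus $g$. The outer factors provide supports, so $c_{ab}\in U_1\cap U_2$.

The closed surface underlying $v_i^0$ arises from $\emptyset$ by adding a sphere and tubes, and the one underlying $v_i^1$ arises from $V_{n_i}$ in the same way. Since $\cl{V_{n_i}}_{j_i}\neq\cl{\emptyset}_{j_i}$, Lemma \ref{lem:tubes}(ii) shows that $\chi(c_{11})=1$ and that $\chi$ vanishes at the other three points.

By the definition of $J$, we have $\cl{V_{n_1}}_{j_1+1}=\cl{\emptyset}_{j_1+1}$. So, once both are stabilised to genus $j_1+11$, the surfaces $v_1^0$ and $v_1^1$ are joined by a path of surfaces in the first half of $B$. There is room for this path beside $v_2^b$, because
\[(j_1+11)+(j_2-13)\leq g.\]
Keeping $v_2^b$ and the remaining trivial handles fixed, we obtain a path from $c_{0b}$ to $c_{1b}$. It lies in $U_2$, as $v_2^b$ provides a $2$-support throughout. Symmetrically, there is a path in $U_1$ from $c_{a0}$ to $c_{a1}$. The moving part of this path has genus $j_2+11$ and contains the preimage of $Y_2$, so the path also lies in $U_2(j_2+11)$.

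The four paths form a loop $\ell$ through $c_{00}=\gamma_1s^{g-20}\gamma_2$. They lie alternately in $U_2$ and $U_1$, so
\[\pm\omega(\ell)=\chi(c_{11})-\chi(c_{10})+\chi(c_{00})-\chi(c_{01})=1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:failure}]
We first treat $X=B$. By \eqref{eq:component} and Lemma \ref{lem:tubes}(iii), for large $g$ the space $\cS_g(B;f)$ is the component of $\gamma_1\gamma_2s^{g-20}$.

Let $C\geq g'$ be such that Lemma \ref{lem:gaps} holds for integers $\geq C$. Consider the integers $l$ with
\[C\leq14l\leq g-C-3.\]
For large $g$ there are at least $g/15$ of them. For each one, choose a value $j_2$ of $J$ in $[14l,14l+2]$, and then a value $j_1$ of $J$ in $[g-j_2-1,g-j_2+1]$. Proposition \ref{prop:class} gives a class $\omega_l$ and a loop $\ell_l$ with $\omega_l(\ell_l)=\pm1$.

The loop $\ell_l$ lies in $U_2(14l+13)$, and $\omega_{l'}$ vanishes on $U_2(14l')$. So $\omega_{l'}(\ell_l)=0$ for $l'>l$, and the matrix of values is triangular and invertible. The image of $\cS_{g'}(B)$ lies in $U_2(g')$, where all the $\omega_l$ vanish. Hence the loops $\ell_l$ are linearly independent modulo the image of $H_1(\cS_{g'}(B;f);\Q)$.

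For general $X$, choose a map $X\to B$ inducing an isomorphism on $\pi_1$. It suffices to show that the induced map on moduli spaces is surjective on the fundamental group of our component. We can then lift the $\ell_l$ and pull back the $\omega_l$.

Let $f'\colon F_g\to X$ be a stabilisation of $f$, inducing $\phi\colon\pi_1F_g\to G$. The fundamental group of the corresponding component of $\cS_g(B)$ is the stabiliser of $\phi$ in $\Gamma_g$. So we must show that $f'\circ\psi\simeq f'$ relative to the boundary whenever $\psi$ fixes $\phi$.

These two maps agree on $\pi_1$, so they differ by an element of $H^2(F_g,\partial F_g;\pi_2X)$. As $\phi$ is onto, this is the group of coinvariants $(\pi_2X)_G$. The two maps also have the same class in $H_2(X)$, so their difference lies in the kernel of $(\pi_2X)_G\to H_2(X)$. By Hopf's exact sequence, this kernel is a quotient of $H_3(G)=H_3(Y)^{\oplus2}=0$.
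\end{proof}

\begin{proof}[Proof of Corollary \ref{main:corollary}]
Theorem \ref{main:failure} shows that stabilisation is not eventually surjective, and that the first Betti numbers are unbounded. By Theorem \ref{main:stable}, the colimit of the groups $H_1(\cS_g(X;f);\Q)$ is
\[\pi_1(\MTSO(2)\wedge X_+)\otimes\Q\cong H_1(X;\Q)\oplus H_3(X;\Q),\]
which is finite-dimensional. So stabilisation is not eventually injective either.
\end{proof}

\end{document}
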